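\documentclass[english,twocolumn,a4paper]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\mr}{\mathrm}

\begin{document}

\title{Density response of a trapped Fermi gas at large atom number: analytic solution of the crossover to superfluid hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero-temperature density response of a weakly attractive trapped Fermi gas throughout the crossover from collisionless to superfluid dynamics, in the limit of large atom number $N$. The crossover is governed by $s=3\pi/(2k_{\mr F}|a|\ln 3N)$, and in a spherical trap each multipole reduces to one explicit dispersion function. The low-frequency monopole band fills the interval $1<\omega/\omega_{\mr T}<\pi/(2\arcsin s)$. It reaches the breathing mode at $s=1/\sqrt2$, where the central gap in units of $\hbar\omega_{\mr T}$ is not a fixed number but grows as $N^{(2-\sqrt2)/6}$. The breathing mode itself stays undamped at $2\,\omega_{\mr T}$ for every $s$. Depression and damping occur instead in the quadrupole mode. It is sharp and lies below its hydrodynamic frequency for $s<1/\sqrt2$. Beyond that point it decays, and a collisionless line appears.
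\end{abstract}

\maketitle

\section{Introduction}

Superfluid hydrodynamics describes the collective modes of a trapped Fermi gas when the pairing gap is large, and the Vlasov equation describes them when it is negligible~\cite{BruunClark,BaranovPetrov}. Experiments that tuned the gas between these regimes found that the radial modes first move down in frequency, then become strongly damped, and finally reappear near the collisionless frequency~\cite{Bartenstein,Kinast,Altmeyer}. Pair breaking was soon proposed as the cause~\cite{Combescot}.

At zero temperature the intermediate regime has been studied by solving the Bogoliubov-de Gennes (BdG) equations and the random phase approximation (RPA) numerically, for $N\sim10^4$ atoms in a spherical trap~\cite{BruunMottelson,Bruun,Grasso,Ohashi}. Ohashi and Griffin~\cite{Ohashi} traced a suppression of the mode frequencies to the Andreev states at the edge of the cloud, which had been described by Baranov~\cite{Baranov}. The semiclassical transport theory of Urban and Schuck~\cite{UrbanSchuck,Urban} describes damping by thermal quasiparticles, but reduces to hydrodynamics at zero temperature.

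Korolyuk, Kinnunen and T\"orm\"a~\cite{KKT} followed the monopole spectrum through the whole crossover, and later to finite temperature~\cite{KKT2}. For $N=4930$ they found a band of pair vibrations that widens with the attraction. It merges with the mode at twice the trap frequency $\omega_{\mr T}$ when the central gap is $\Delta(0)\approx4\hbar\omega_{\mr T}$. They interpreted this as the conversion of the pair vibration into a depressed and damped Goldstone mode. They also conjectured that for $N\to\infty$ at fixed gap the band becomes a continuum of unchanged width.

Here we solve the crossover analytically for $N\to\infty$ and for all multipoles. We obtain the edges and the line shape of the band, the position of the merging point, and the shift and damping of the quadrupole mode. The band does become a continuum, but its width is not set by $\Delta(0)$, and it does not turn into the breathing mode.

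The solution is possible because the gas separates into a hydrodynamic core and a collisionless mantle. A core and shell model has been used for polarized gases, where the interface is a first-order phase boundary~\cite{Lazarides}. The treatment of Andreev reflection~\cite{Andreev} as a boundary condition on a density wave is known from one-dimensional junctions~\cite{Maslov}. What is new here is that this structure emerges in the unpolarized gas, and that the resulting problem can be solved.

Section~\ref{sec:limit} defines the response and the limit. Section~\ref{sec:method} reduces the RPA to one dispersion function per multipole. Section~\ref{sec:results} derives the spectra, and Section~\ref{sec:discussion} discusses their scope. The reduction to Eq.~\eqref{eq:A} is an asymptotic analysis of the kind usual in quasiclassical theory: we estimate the terms that are dropped, but do not give a mathematical proof of convergence. The later formulas are exact consequences of Eq.~\eqref{eq:A}.

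\section{Linear response at large atom number}
\label{sec:limit}

\subsection{The response function}

We consider $N$ atoms in two equally populated spin states, with scattering length $a<0$, at zero temperature in a spherical harmonic trap. We set $\hbar=\omega_{\mr T}=1$, so that $E_{\mr F}=(3N)^{1/3}$, and measure lengths in units of the Thomas-Fermi radius. Writing
\begin{equation}
r=\sin\chi,\qquad 0\le\chi\le\pi/2,
\end{equation}
the local Fermi velocity is $\cos\chi$.

A spin-independent potential $U(\mathbf r)\mr e^{-i\omega t}$ induces a density change $\delta\rho$. We calculate
\begin{equation}
\mathcal A(\omega)=\int d\mathbf r\,U\,\delta\rho .
\end{equation}
The limit $N\to\infty$ is taken at fixed $\operatorname{Im}\omega>0$, which corresponds to a fixed observation time. The real axis is approached afterwards.

\subsection{The scaling limit}

Let $k_{\mr F}$ be the central Fermi momentum, and define
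\begin{equation}
\Lambda=\frac{\pi}{2k_{\mr F}|a|},\qquad s=\frac{\Lambda}{\ln E_{\mr F}} .
\end{equation}
We let $N\to\infty$ at fixed $s$. The gap in the local density approximation, $8\mr e^{-2}E_{\mr F}\cos^2\!\chi\,\mr e^{-\Lambda/\cos\chi}$, is then
\begin{equation}
\Delta_{\mr{loc}}=\frac{8\cos^2\chi}{\mr e^2}\exp\Big[\Lambda\Big(\frac1s-\frac1{\cos\chi}\Big)\Big].
\label{eq:loc}
\end{equation}
For $0<s<1$ it diverges as a power of $N$ in the \emph{core}
\begin{equation}
\chi<\chi_c=\arccos s ,
\end{equation}
and vanishes as a power of $N$ in the surrounding \emph{mantle}.

The self-consistent gap has the same two limits. In the core the gradient expansion~\cite{Baranov} gives $\Delta=\Delta_{\mr{loc}}[1+O(\Lambda^2/\Delta^2)]$. In the mantle the core induces a gap much larger than $\Delta_{\mr{loc}}$, but Appendix~\ref{app:gap} shows that it obeys
\begin{equation}
\Delta\le\frac{4}{c\Lambda(\chi-\chi_c)^2},\qquad c=\frac{\sin\chi_c}{\cos^2\chi_c},
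\label{eq:bound}
\end{equation}
once $c\Lambda\ge8$. The two regions are joined by a layer whose thickness, of order $\ln\Lambda/\Lambda$, tends to zero.

The Hartree field changes the classical orbits and their equations of motion by a relative amount $k_{\mr F}|a|\sim1/\Lambda$. Like the induced interaction~\cite{GMB}, it also multiplies Eq.~\eqref{eq:loc} by a factor of order unity, which moves the interface by $O(1/\Lambda)$. Neither effect survives in the limit, and we omit both.

\section{The random phase approximation in the scaling limit}
\label{sec:method}

\subsection{Transport equation}

The RPA is the linearized time-dependent BdG theory. Let $\varrho(\mathbf r,\mathbf r')$ be the density matrix of one spin state, and let $F(\mathbf r,\mathbf r')=\langle\psi_\downarrow(\mathbf r')\psi_\uparrow(\mathbf r)\rangle$, which is symmetric in its arguments. With $H_0$ the oscillator Hamiltonian,
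\begin{equation}
i\partial_t\varrho=[H_0+U,\varrho]+\Delta(\mathbf r)F^*-\Delta^*(\mathbf r')F .
\end{equation}
We take the Wigner transform and integrate over $\xi=H_0-\mu$ at fixed momentum direction. The corrections to this quasiclassical step are small in $\Delta/E_{\mr F}$ and $\Lambda/E_{\mr F}$, and vanish as powers of $N$.

With $\nu=\int d\xi\,\delta\varrho$ and $\mathcal F=\int d\xi\,F$ the result is
\begin{equation}
\partial_t\nu+\dot\nu+\dot U=S,\qquad S=-2\operatorname{Im}(\Delta^*\mathcal F).
\label{eq:transport}
\end{equation}
The dot is the derivative with respect to the flight time $\tau$ along a classical orbit at the Fermi energy.

The pair source $S$ has two properties. It is even in $\mathbf p$, because $F$ is. Its average $\langle S\rangle$ over directions vanishes, because the gap equation makes $\Delta$ a real multiple of $\langle\mathcal F\rangle$.

Let $\nu_+$ and $\nu_-$ be the parts of $\nu$ that are even and odd in $\mathbf p$, and put $w=\nu_++U$. The dot reverses this parity. The odd part of Eq.~\eqref{eq:transport} therefore gives $\nu_-=\dot w/(i\omega)$, and the even part becomes
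\begin{equation}
\ddot w+\omega^2w=\omega^2U+i\omega S .
\label{eq:wave}
\end{equation}

\subsection{Core, mantle and interface}

In the core $\Delta\gg\Lambda$, and the gas is locally in a BCS ground state with order parameter $|\Delta|\mr e^{2i\theta}$~\cite{BaranovPetrov,UrbanSchuck}. Its Fermi surface is expanded by $\delta\mu=-\partial_t\theta-U$ and displaced by $\nabla\theta$, so that $\nu=\delta\mu+\dot\theta$. Hence $w=-\partial_t\theta$ does not depend on the direction of $\mathbf p$.

In the mantle both $\Delta$ and its fluctuation are $O(1/\Lambda)$, and $S\to0$ (Appendix~\ref{app:gap}).

At the interface atoms are Andreev reflected, with an amplitude that does not depend on the gap profile in the layer (Appendix~\ref{app:andreev}). This gives $\nu(\mathbf p)+\nu(-\mathbf p)=2\delta\mu$. In other words, $w$ is continuous along each orbit.

These conditions can be combined. We use the scalar product on the Fermi surface in phase space,
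\begin{equation}
(\Psi,\Phi)=2\int\frac{d\mathbf r\,d\mathbf p}{(2\pi)^3}\,\delta(\xi)\,\Psi\Phi ,
\end{equation}
which is invariant under the classical flow. We call $\Psi$ \emph{admissible} if it is even in $\mathbf p$, if $\Psi$ and $\dot\Psi$ are square integrable, and if it is independent of the direction of $\mathbf p$ in the core. Both $w$ and $U$ are admissible.

For admissible $\Psi$ we have $(\Psi,S)=0$. In the core, and in the vanishing layer where we may also take $\Psi$ isotropic, this follows from $\langle S\rangle=0$. In the mantle it follows from $S=0$. Multiplying Eq.~\eqref{eq:wave} by $\Psi$ and integrating by parts gives
\begin{equation}
\omega^2(\Psi,w)-(\dot\Psi,\dot w)=\omega^2(\Psi,U).
\end{equation}
Let $K$ be the nonnegative self-adjoint operator defined by $(\Psi,K\Phi)=(\dot\Psi,\dot\Phi)$ on admissible functions. Then $w=\omega^2(\omega^2-K)^{-1}U$, and $\mathcal A=(U,w-U)$ becomes
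\begin{equation}
\mathcal A(\omega)=\Big(U,\frac{K}{\omega^2-K}\,U\Big).
\label{eq:A}
\end{equation}

The interaction enters only through the size of the core. For $s\to0$ all admissible functions are isotropic, and $K$ is the hydrodynamic operator of Ref.~\cite{BaranovPetrov}. For $s\ge1$ there is no constraint, and Eq.~\eqref{eq:A} is the Vlasov response. The $f$-sum $(U,KU)=\int d\mathbf r\,\rho\,|\nabla U|^2/m$ is the same for all $s$.

\subsection{Separation of the multipoles}

An orbit at the Fermi energy is an ellipse
\begin{equation}
\mathbf r(\tau)=\Big(\sqrt{\tfrac{1+q}2}\cos\tau,\ \sqrt{\tfrac{1-q}2}\sin\tau\Big),\quad 0\le q\le1,
\end{equation}
with angular momentum $\ell\propto\sqrt{1-q^2}$. After averaging over orientations, the measure $\ell\,d\ell\,d\tau$ is proportional to $q\,dq\,d\tau$, with $\tau$ running over one radial period $\pi$. We adopt this normalization from now on.

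Along the orbit
\begin{equation}
y\equiv\cos2\chi=1-2r^2=-q\cos2\tau ,
\label{eq:y}
\end{equation}
and the core is the region $y>y_c=2s^2-1$. The points $(y,\dot y/2)$ fill the unit disc uniformly. For functions of position the measure is therefore $\sqrt{1-y^2}\,dy=2\sin^2 2\chi\,d\chi$.

Orbits with $q<|y_c|$ never cross the interface. They lie in the mantle if $y_c>0$ and in the core if $y_c<0$. Every other orbit is in the mantle for $|\tau|<T/2$. The flight time $T$ and the angle $\gamma$ between the two end points of this arc are given by
\begin{equation}
\cos T=-\frac{y_c}{q},\qquad \cos\gamma=\frac{q+\cos T}{1-y_c}.
\label{eq:T}
\end{equation}

In the multipole $(L,M)$, the value of $w$ on the interface is a multiple of one real spherical harmonic $Y$, which we normalize to unit mean square. Core and mantle thus communicate through a single number.

Let $h$ solve the homogeneous equations in both regions, with $h=Y$ on the interface, and define
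\begin{equation}
D_L(\omega)=\omega^2(h,h)-(\dot h,\dot h).
\label{eq:Ddef}
\end{equation}
Let $K_{\mr D}$ be $K$ restricted to functions that vanish on the interface. Any admissible function in this multipole is the sum of such a function and a multiple of $h$. The two parts are orthogonal with respect to the form in Eq.~\eqref{eq:Ddef}. It follows that
\begin{equation}
\mathcal A=\Big(U,\frac{K_{\mr D}}{\omega^2-K_{\mr D}}U\Big)+\frac{\omega^2(U,h)^2}{D_L(\omega)}.
\label{eq:krein}
\end{equation}

\emph{Mantle.} On an arc with end values $h_1$ and $h_2$ we have $\ddot h=-\omega^2h$, so
\begin{equation*}
\int d\tau\,(\omega^2h^2-\dot h^2)=\omega\,\frac{2h_1h_2-(h_1^2+h_2^2)\cos\omega T}{\sin\omega T}.
\end{equation*}
Averaging over orientations replaces $h_1^2$ and $h_2^2$ by $1$, and $h_1h_2$ by the Legendre polynomial $P_L(\cos\gamma)$.

\emph{Core.} For $h=f(\chi)Y$, the average of $\dot h^2$ over directions and angles is $\frac13[f'^2+L(L+1)f^2\cot^2\chi]$. With $f=u_L/\sin2\chi$, the corresponding Euler equation is
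\begin{equation}
u_L''+\Big[\kappa^2-\frac{L(L+1)}{\sin^2\chi}\Big]u_L=0,
\end{equation}
where $\kappa^2=3\omega^2+4+L(L+1)$. This is the P\"oschl-Teller equation. Its regular solution is elementary:
\begin{equation}
u_L=(\partial_\chi-L\cot\chi)\cdots(\partial_\chi-\cot\chi)\sin\kappa\chi .
\label{eq:u}
\end{equation}
The core contributes the boundary term $-\frac23\sin^22\chi_c\,f'/f$ to Eq.~\eqref{eq:Ddef}.

Adding the two contributions gives the dispersion function
\begin{equation}
\begin{split}
D_L(\omega)={}&2\omega\int_{|y_c|}^1q\,dq\,\frac{P_L(\cos\gamma)-\cos\omega T}{\sin\omega T}\\
&-\frac23\sin^22\chi_c\Big[\frac{u_L'(\chi_c)}{u_L(\chi_c)}-2\cot2\chi_c\Big].
\end{split}
\label{eq:D}
\end{equation}
Equations~\eqref{eq:krein} and \eqref{eq:D} are the solution of the crossover. The collective modes are the zeros of $D_L$.

Where $D_L$ is real and finite it increases with $\omega>0$, since $dD_L/d\omega^2=(h,h)$ by the stationarity of $h$. The poles of the integrand, $\omega=n\pi/T$, are the energies of two quasiparticles in the Andreev levels $(j+\frac12)\pi/T$ of an arc. Using $q\,dq=y_c^2\sin T\,|\cos T|^{-3}|dT|$, they give
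\begin{equation}
\operatorname{Im}D_L=2\pi y_c^2\sum_n\frac{[1-(-1)^nP_L(\cos\gamma_n)]\sin T_n}{|\cos T_n|^3}.
\label{eq:Im}
\end{equation}
The sum runs over those $T_n=n\pi/\omega$ that occur as flight times, and $\gamma_n$ is the corresponding angle.

\section{Results}
\label{sec:results}

By Eq.~\eqref{eq:T}, the radial orbit $q=1$ has the flight time $T_{\mr r}=\pi-2\chi_c=2\arcsin s$. For $s>1/\sqrt2$ the flight times fill the interval $(T_{\mr r},\pi)$. For $s<1/\sqrt2$ they fill $(0,T_{\mr r})$. At $s=1/\sqrt2$ they all equal $\pi/2$. The spectra are therefore organized by the frequency
\begin{equation}
\omega_b=\frac{\pi}{2\arcsin s},
\label{eq:wb}
\end{equation}
which rises from $1$ at $s=1$, through $2$ at $s=1/\sqrt2$, to infinity as $s\to0$.

\subsection{The monopole spectrum}

For $L=0$ we have $\kappa^2=3\omega^2+4$ and
\begin{equation}
\begin{split}
D_0={}&2\omega\int_{|y_c|}^1q\,dq\,\tan\frac{\omega T}2\\
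&-\frac23\sin^22\chi_c\,(\kappa\cot\kappa\chi_c-2\cot2\chi_c).
\end{split}
\label{eq:D0}
\end{equation}
Only odd $n$ contribute to Eq.~\eqref{eq:Im}. The zero $D_0(0)=0$ is the global phase rotation.

\emph{The breathing mode.} The function $y=1-2r^2$ is admissible for every $s$, and by Eq.~\eqref{eq:y} it obeys $\ddot y=-4y$ on every orbit. Hence $Ky=4y$, and the response to $U=r^2$ is a single pole:
\begin{equation}
\mathcal A(\omega)=\frac{(U,KU)}{\omega^2-4}\qquad\text{for all }s.
\label{eq:breath}
\end{equation}
The frequency $2$ was known in the two limits~\cite{BaranovPetrov}. Equation~\eqref{eq:breath} shows that the mode is neither shifted nor damped in between. This accounts for the observation of Ref.~\cite{Grasso} that the monopole mode stays sharp even inside the two-quasiparticle continuum.

\emph{Weak attraction, $1/\sqrt2<s<1$.} The lowest continuum is the band
\begin{equation}
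1<\omega<\omega_b<2 .
\label{eq:band}
\end{equation}
There is no other excitation in $0<\omega<2$. To see this, note that the first pole of the core term, $\kappa\chi_c=\pi$, lies above $\omega=2$ because $\chi_c<\pi/4$. Below the band $D_0$ thus rises from $D_0(0)=0$. Above the band it rises to $D_0(2)=0$. Inside the band $\operatorname{Im}D_0>0$.

For a probe at the trap centre, as used in Ref.~\cite{KKT}, the first term of Eq.~\eqref{eq:krein} has no imaginary part in the band. In the second term $(U,h)\propto h(0)=\kappa\sin2\chi_c/(2\sin\kappa\chi_c)$. The line shape of the band is therefore
\begin{equation}
-\operatorname{Im}\mathcal A\propto\frac{\omega^2\kappa^2\sin^22\chi_c}{\sin^2\kappa\chi_c}\,
\frac{y_c^2\sin(\pi/\omega)}{|\cos(\pi/\omega)|^3\,|D_0(\omega)|^2}.
\label{eq:shape}
\end{equation}

We identify this continuum with the pair vibration band of Ref.~\cite{KKT}. It is the only monopole strength below the breathing mode, and it widens with the attraction until it reaches that mode. It is also absent from the single-particle response at the centre, as found there. The Andreev states vanish in the core, and only the collective phase field carries their signal to $r=0$.

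\emph{Stronger attraction, $0<s<1/\sqrt2$.} The continuum now begins at $\omega_b>2$. Below it, $D_0$ is positive up to the first core pole. It rises from $-\infty$ to $+\infty$ between consecutive core poles. It does so again between the last pole and $\omega_b$, where the integral diverges logarithmically.

The number of undamped modes in $0<\omega<\omega_b$ therefore equals the number of integers $n\ge1$ with
\begin{equation}
n\pi<\sqrt{3\omega_b^2+4}\;\arccos s .
\end{equation}
Exactly one core pole lies below $\omega=2$, so the lowest of these modes is the breathing mode. The band has passed through the breathing mode and continues upwards.

\subsection{Position of the merging point}

The band reaches the breathing mode at $s=1/\sqrt2$. At this point the interface lies at $r=1/\sqrt2$, the radius of the circular orbit. In ordinary units,
\begin{equation}
k_{\mr F}|a|\simeq\frac{3\pi}{\sqrt2\,\ln3N},\qquad
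\frac{\Delta(0)}{\hbar\omega_{\mr T}}=N^{(2-\sqrt2)/6+o(1)} .
\label{eq:merge}
\end{equation}
The second relation follows from $\Delta(0)\propto E_{\mr F}^{1-s}$. The gap that matters is thus the gap on the circular orbit.

As an estimate at finite $N$, set $\Delta_{\mr{loc}}=\hbar\omega_{\mr T}$ on that orbit and take $E_{\mr F}=24\,\hbar\omega_{\mr T}$. This gives $k_{\mr F}a=-0.87$ and $\Delta(0)=4.2\,\hbar\omega_{\mr T}$, close to the values $-0.8$ and $4\,\hbar\omega_{\mr T}$ of Ref.~\cite{KKT}. The limit does not fix the numerical constant in this criterion, so the agreement is only indicative.

We can now address the conjecture of Ref.~\cite{KKT}. At fixed $s$ the band becomes a continuum, and its width $\omega_b-1$ is independent of $N$. At fixed $\Delta(0)/\hbar\omega_{\mr T}$, however, Eq.~\eqref{eq:loc} forces the core to shrink to a point. The width then tends to zero, and the response tends to that of the ideal gas. This drift is slow: by Eq.~\eqref{eq:merge}, a tenfold increase of $N$ raises the merging gap by only about $25\%$.

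\subsection{Depression of the frequencies}
\label{sub:depression}

Increasing $s$ shrinks the core and enlarges the set of admissible functions. By the min-max principle, no discrete frequency below the continuum can then increase.

For the lowest mode of a symmetry class the shift away from hydrodynamics is strict, apart from two exceptions. Let $\Phi(\mathbf r)$ be the lowest hydrodynamic mode of the class, with frequency $\omega_h>0$. It is admissible, and its Rayleigh quotient $(\dot\Phi,\dot\Phi)/(\Phi,\Phi)=\omega_h^2$ does not depend on $s$. The bottom of the spectrum therefore lies strictly below $\omega_h$ unless $\Phi$ is an eigenfunction of $K$. (In the monopole class we work orthogonally to the constants.)

If $\Phi$ is an eigenfunction, then in the mantle
\begin{equation}
\ddot\Phi=v_iv_j\partial_i\partial_j\Phi-\mathbf r\cdot\nabla\Phi=-\omega_h^2\Phi
\end{equation}
for every direction of the velocity $\mathbf v$. This requires the Hessian of $\Phi$ to be a multiple of the identity. The dipole and breathing modes satisfy this condition. The surface modes $r^LY$ with $L\ge2$ do not, since their Hessian is traceless and nonzero.

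In particular, for $0<s<1/\sqrt2$ the quadrupole mode is an undamped line with a frequency strictly below $\sqrt2$, and its frequency does not increase with $s$. At $s=1/\sqrt2$ the function $D_2$ is elementary (Appendix~\ref{app:quad}), and its lowest zero is
\begin{equation}
\omega_Q\approx1.38 .
\end{equation}

\subsection{Onset of damping}

As soon as $s$ exceeds $1/\sqrt2$, some orbits graze the core from outside and have $T\to\pi$. The lower edge of the continuum jumps from $2$ to $1$, and the band~\eqref{eq:band} covers the quadrupole mode.

For small $y_c>0$, the $T$ integration in Eq.~\eqref{eq:D} can be deformed around the pole $T=\pi/\omega$. This continues $D_2$ through the band to a function that converges, near $\omega_Q$, to its value at $y_c=0$. The simple zero therefore persists, and it acquires the imaginary part $-\Gamma=-\operatorname{Im}D_2/D_2'$.

In Eq.~\eqref{eq:Im} only $n=1$ contributes, with $T_Q=\pi/\omega_Q$ and $\cos\gamma\to\cos T_Q$. To leading order in $y_c$,
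\begin{equation}
\begin{split}
\Gamma&=\frac{2\pi\,[1+P_2(\cos T_Q)]\sin T_Q}{|\cos T_Q|^3\,D_2'(\omega_Q)}\;y_c^2\\
&\approx3.6\,(2s^2-1)^2 .
\end{split}
\label{eq:Gamma}
\end{equation}

At the same value of $s$, orbits with $q<y_c$ appear that never touch the core. They respond as an ideal gas and produce a sharp quadrupole line at $\omega=2$. Their share of the $f$-sum is (Appendix~\ref{app:quad})
\begin{equation}
Z=\tfrac15\,(6y_c^2-y_c^4),
\label{eq:Z}
\end{equation}
which grows from $0$ at $s=1/\sqrt2$ to $1$ at $s=1$. The quadrupole frequency thus does not move continuously from $\sqrt2$ to $2$. The hydrodynamic line moves down and then broadens, while a separate collisionless line takes over its strength.

\subsection{Radial modes of a cylinder}

The derivation of Eq.~\eqref{eq:A} applies equally to an infinite cylinder with radial frequency $\omega_{\mr T}$ and an axially uniform probe. Here $E_{\mr F}$ and $k_{\mr F}$ are the values on the axis, and $r$ is the distance from it.

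An orbit with a fraction $\epsilon$ of its energy in the radial motion has $r^2=\epsilon(1+q\cos2\tau)/2$. Its flight time in the mantle obeys
\begin{equation}
\cos T=\frac1q\Big(\frac{1-y_c}{\epsilon}-1\Big).
\end{equation}

For $s<1/\sqrt2$ this gives $\cos T\ge-y_c$, so the continuum again starts at $\omega_b>2$. Each azimuthal number has a single interface amplitude, and the spectrum below $\omega_b$ is discrete.

The hydrodynamic radial quadrupole and compression modes are $\Phi=r_1r_2$ and $\Phi=r^2-\frac25$, with frequencies $\sqrt2$ and $\sqrt{10/3}$. Neither has an isotropic three-dimensional Hessian. By the argument of Section~\ref{sub:depression}, both modes are undamped and strictly depressed for $0<s<1/\sqrt2$.

For $s>1/\sqrt2$ the flight times fill $(0,\pi)$. The continuum then extends down to $\omega=1$, and orbits that miss the core give a line at $\omega=2$.

\section{Discussion}
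\label{sec:discussion}

At large atom number the crossover depends on the single parameter $s$, and in a spherical trap it is described completely by Eqs.~\eqref{eq:krein} and \eqref{eq:D}. The merging found numerically in Ref.~\cite{KKT} becomes a sharp event, at which the superfluid core reaches the circular orbit.

In the monopole channel this event is the passage of an Andreev band through an unaffected breathing mode. Depression and damping are found in modes that deform the Fermi surface. For the quadrupole mode, weakening the attraction gives first a downshift, then damping together with a new line at the collisionless frequency. This is the sequence observed in Ref.~\cite{Altmeyer}.

The results have three limitations. First, the corrections vanish only as inverse powers of $\ln N$. The experiments also have $k_{\mr F}|a|\sim1$, a finite length and a finite temperature, so the comparison with them is qualitative. Thermal quasiparticles~\cite{Urban} and Feshbach molecules~\cite{Coupled} may contribute there as well.

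Second, the initial rise of the pair vibration as $2\Delta(0)$~\cite{Bruun} and the associated shell effects~\cite{BruunHeiselberg} occur before a core has formed. They carry no weight in the limiting density response and are not resolved here.

Third, we have not calculated the amplitude response near $2\Delta(0)$, which moves to infinite frequency in this limit.

A natural next step is to solve the interface layer self-consistently. This would give the leading finite-size correction and fix the prefactor of $\Delta(0)$ in Eq.~\eqref{eq:merge}.

\begin{thebibliography}{99}
\bibitem{BruunClark} G. M. Bruun and C. W. Clark, Phys. Rev. Lett. \textbf{83}, 5415 (1999).
\bibitem{BaranovPetrov} M. A. Baranov and D. S. Petrov, Phys. Rev. A \textbf{62}, 041601(R) (2000).
\bibitem{Bartenstein} M. Bartenstein \emph{et al.}, Phys. Rev. Lett. \textbf{92}, 203201 (2004).
\bibitem{Kinast} J. Kinast, A. Turlapov, and J. E. Thomas, Phys. Rev. A \textbf{70}, 051401(R) (2004).
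\bibitem{Altmeyer} A. Altmeyer \emph{et al.}, Phys. Rev. A \textbf{76}, 033610 (2007).
\bibitem{Combescot} R. Combescot and X. Leyronas, Phys. Rev. Lett. \textbf{93}, 138901 (2004).
\bibitem{BruunMottelson} G. M. Bruun and B. R. Mottelson, Phys. Rev. Lett. \textbf{87}, 270403 (2001).
\bibitem{Bruun} G. M. Bruun, Phys. Rev. Lett. \textbf{89}, 263002 (2002).
\bibitem{Grasso} M. Grasso, E. Khan, and M. Urban, Phys. Rev. A \textbf{72}, 043617 (2005).
\bibitem{Ohashi} Y. Ohashi and A. Griffin, arXiv:cond-mat/0503641.
\bibitem{Baranov} M. A. Baranov, arXiv:cond-mat/9801142.
\bibitem{UrbanSchuck} M. Urban and P. Schuck, Phys. Rev. A \textbf{73}, 013621 (2006).
\bibitem{Urban} M. Urban, arXiv:cond-mat/0612361; arXiv:0808.3719.
\bibitem{KKT} A. Korolyuk, J. J. Kinnunen, and P. T\"orm\"a, Phys. Rev. A \textbf{84}, 033623 (2011).
\bibitem{KKT2} A. Korolyuk, J. J. Kinnunen, and P. T\"orm\"a, Phys. Rev. A \textbf{89}, 013602 (2014).
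\bibitem{Lazarides} A. Lazarides and B. Van Schaeybroeck, arXiv:0711.3627.
\bibitem{Andreev} A. F. Andreev, Sov. Phys. JETP \textbf{19}, 1228 (1964).
\bibitem{Maslov} D. L. Maslov, M. Stone, P. M. Goldbart, and D. Loss, Phys. Rev. B \textbf{53}, 1548 (1996).
\bibitem{GMB} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP \textbf{13}, 1018 (1961).
\bibitem{Coupled} \emph{Coupled oscillator model of a trapped Fermi gas at the BEC-BCS crossover}, arXiv:2309.14909.
\bibitem{BruunHeiselberg} G. M. Bruun and H. Heiselberg, Phys. Rev. A \textbf{65}, 053407 (2002).
\bibitem{Eilenberger} G. Eilenberger, Z. Phys. \textbf{214}, 195 (1968); N. Schopohl and K. Maki, Phys. Rev. B \textbf{52}, 490 (1995).
\end{thebibliography}

\appendix

\section{Gap and pair source in the mantle}
\label{app:gap}

For $\Delta\ge0$, the quasiclassical gap equation~\cite{Eilenberger}, with the coupling constant eliminated in favour of $\Delta_{\mr{loc}}$, is
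\begin{equation}
\Delta\ln\frac{\Delta}{\Delta_{\mr{loc}}}=\int_0^\infty d\varepsilon\Big[\Big\langle\frac{\alpha_++\alpha_-}{1+\alpha_+\alpha_-}\Big\rangle-\frac{\Delta}{\sqrt{\varepsilon^2+\Delta^2}}\Big].
\label{eq:gap}
\end{equation}
The Riccati amplitudes obey $\pm\dot\alpha_\pm=\Delta(1-\alpha_\pm^2)-2\varepsilon\alpha_\pm$ and lie in $[0,1]$. The averaged fraction is thus at most $1$, and also at most $\langle\alpha_++\alpha_-\rangle$.

Put $d=\chi-\chi_c$, and consider the point of the mantle where $d^2\Delta$ is largest. Since $|\dot\chi|\le1$, the gap at a flight time $\sigma\le d/2$ from this point is at most
\begin{equation*}
\Delta\,(1-\sigma/d)^{-2}\le\Delta\,(1+6\sigma/d).
\end{equation*}
Integrating $\pm\dot\alpha_\pm\le\Delta-2\varepsilon\alpha_\pm$ over a time $d/2$ gives
\begin{equation}
\alpha_++\alpha_-\le2\mr e^{-\varepsilon d}+\frac\Delta\varepsilon+\frac{3\Delta}{\varepsilon^2d}.
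\end{equation}
We use this bound for $\varepsilon>1/d$, and the bound $1$ for $\varepsilon<1/d$. The right side of Eq.~\eqref{eq:gap} is then at most $2/d+3\Delta+\Delta\ln(d\Delta/2)$, so that
\begin{equation}
\Delta\Big[\ln\frac{2}{d\,\Delta_{\mr{loc}}}-3\Big]\le\frac2d .
\end{equation}

By the convexity of $1/\cos\chi$, Eq.~\eqref{eq:loc} gives $\Delta_{\mr{loc}}\le8\mr e^{-2}\mr e^{-c\Lambda d}$. The bracket is therefore at least $c\Lambda d-\ln4d-1$. This is at least $c\Lambda d/2$ for every $d>0$ when $c\Lambda\ge8$. Hence $d^2\Delta\le4/(c\Lambda)$ at the maximum, which proves Eq.~\eqref{eq:bound} for solutions of Eq.~\eqref{eq:gap}.

The discreteness of the trap levels affects only energies $\varepsilon\lesssim1$. Their contribution remains $O(1)$, because each level carries a pair amplitude of at most $\frac12$. The order of the bound is thus unchanged.

In the linearized gap equation, $\delta\Delta$ is multiplied by the same large logarithm, $\ln(1/\Delta_{\mr{loc}})\sim\Lambda$. The low-energy pair amplitude that drives it is $O(U)$ for $\operatorname{Im}\omega>0$. Hence $\delta\Delta=O(U/\Lambda)$.

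Finally, $\langle S\rangle=0$ allows us to write
\begin{equation}
S=-2\operatorname{Im}\big[\Delta^*(\mathcal F-\langle\mathcal F\rangle)\big].
\end{equation}
The large logarithm in $\mathcal F$ comes from the isotropic high-energy tail $F\propto\Delta/|\xi|$, and it cancels in this difference. Thus $S=O(U/\Lambda)$ at each fixed point of the mantle.

\section{Reflection at the interface}
\label{app:andreev}

Along an orbit that enters the core, the quasiparticle amplitudes obey the Andreev equations
\begin{equation*}
-i\dot\psi_1+\Delta\psi_2=E\psi_1,\qquad i\dot\psi_2+\Delta\psi_1=E\psi_2 .
\end{equation*}
Writing $\psi_2/\psi_1=-i\mr e^{i\varphi}$ gives
\begin{equation}
\dot\varphi=-2E+2\Delta\sin\varphi .
\end{equation}
The solution that decays into the core has real $\varphi\simeq E/\Delta\to0$ there. When we integrate outwards, the term containing $\Delta\ge0$ can only reduce $|\varphi|$. After crossing the layer in a time $\tau_l$ we therefore have $|\varphi|\le2|E|\tau_l+o(1)$. This tends to zero for any gap profile, so the reflection amplitude is $-i$.

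The phase of the order parameter is uniform across the layer to the same accuracy. A finite phase drop would drive a supercurrent of order $1/\tau_l$, which the mantle could not absorb. A phase $\theta(t)$ multiplies the reflection amplitude by $\mr e^{-2i\theta}$, so the energies are mirrored about $\delta\mu=-\partial_t\theta-U$.

The occupations of the incoming direction and of the reversed outgoing direction are thus related by $n_{\mr{out}}(\xi)=1-n_{\mr{in}}(2\delta\mu-\xi)$. Subtracting the equilibrium step and integrating over $\xi$ gives $\nu_{\mr{out}}+\nu_{\mr{in}}=2\delta\mu$.

\section{Explicit values of the dispersion function}
\label{app:quad}

Equation~\eqref{eq:D} can be checked against the two exact modes. For $L=0$ and $\omega=2$, we have $q\tan T=-q\sqrt{q^2-y_c^2}/y_c$. The mantle term is then $-\frac43\sin^22\chi_c\tan2\chi_c$, and the core term with $\kappa=4$ cancels it.

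For $L=1$ and $\omega=1$, we have $\cos\gamma-\cos T=q\sin^2T/(1-y_c)$. The mantle term is then $\frac23\sin^22\chi_c\cot\chi_c$, and the core term with $f\propto\sin\chi$ cancels it. This is Kohn's theorem.

For $L=2$, Eq.~\eqref{eq:u} gives
\begin{equation*}
u_2=(1-\kappa^2+3\cot^2\chi)\sin\kappa\chi-3\kappa\cot\chi\cos\kappa\chi ,
\end{equation*}
with $\kappa^2=3\omega^2+10$. At $s=1/\sqrt2$ we have $T=\pi/2$, $\cos\gamma=q$ and $\int_0^1qP_2(q)\,dq=\frac18$. With $\vartheta=\pi\kappa/4$,
\begin{equation}
\begin{split}
D_2={}&\omega\,\frac{\frac14-\cos(\pi\omega/2)}{\sin(\pi\omega/2)}\\
&+\frac23\,\frac{3(\omega^2+2)\sin\vartheta-\omega^2\kappa\cos\vartheta}{(\omega^2+2)\sin\vartheta+\kappa\cos\vartheta}.
\end{split}
\end{equation}
This function has no pole for $0<\omega\le\sqrt2$. At $\omega=1.37$, $1.38$ and $1.39$ it takes the values $-0.062$, $-0.008$ and $0.047$. Hence $\omega_Q\approx1.38$ and $D_2'(\omega_Q)\approx5.5$. Equation~\eqref{eq:Im} gives $\operatorname{Im}D_2\approx20\,y_c^2$, from which Eq.~\eqref{eq:Gamma} follows.

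To obtain the weight of the collisionless line, we sum over the components of $Q_{ij}=r_ir_j-\frac13r^2\delta_{ij}$. On an orbit, $\dot Q_{ij}$ oscillates at frequency $2$, and
\begin{equation*}
\dot Q_{ij}\dot Q_{ij}=2r^2v^2+\tfrac23(\mathbf r\cdot\mathbf v)^2 .
\end{equation*}
The time average of this expression is $\frac12(1-q^2/3)$. Integrating it with the weight $q\,dq$ over $q<y_c$, and dividing by the integral over $q<1$, gives Eq.~\eqref{eq:Z}.

\end{document}
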